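\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\id}{\operatorname{id}}

\title{Convexity and torus-equivariant homological\\
mirror symmetry for the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

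\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Futaki and Ueda,
the torus-equivariant version of homological mirror symmetry for $\bP^n$.
The vanishing cycles of the mirror are realized as graphs of differentials
over a convex hypersurface in $\bR^n$.
Their intersections are found by minimizing convex functions,
and every product is reduced to a constant triangle.
The same computation covers toric orbifolds of $\bP^n$.
\end{abstract}

\section{Introduction}

Let $n$ be a positive integer and $\bT$ be the dense torus of $\bP^n$.
The mirror of $\bP^n$ is the Laurent polynomial
$$
 W = x_1 + \dots + x_n + \frac{1}{x_1 \cdots x_n},
$$
regarded as an exact Lefschetz fibration
for the cylindrical K\"ahler form
$\sum_i d\log|x_i| \wedge d\arg x_i$ on $(\bC^\times)^n$.
Any other Laurent polynomial with the same Newton polytope
is reduced to this one by a translation of the torus
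and an affine transformation of $\bC$.
Kontsevich \cite{Ko} predicted that $D^b \coh \bP^n$ is equivalent to
the derived category of the directed Fukaya category $\Fuk W$,
whose objects are vanishing cycles in a regular fiber.
In the equivariant version, $W$ is replaced by
$$
 \Wt = W \circ \exp : \bC^n \to \bC.
$$
The aim of this paper is a direct proof of
the first main theorem of \cite{FU}:

\begin{theorem}[Futaki and Ueda] \label{th:main}
For every $n \ge 1$, one has an equivalence
$$
 D^b \coh^{\bT} \bP^n \cong D^b \Fuk \Wt
$$
of triangulated categories.
\end{theorem}

Our equivalence respects deck transformations,
so that we also recover their result on toric orbifolds,
with the mirror presented as a covering of $W$:

\begin{corollary} \label{cor:orbifold}
Let $A \subset \bT$ be a finite subgroup,
$\Gamma \subset \bZ^n$ be the group of characters trivial on $A$,
and $W_\Gamma$ be the pull-back of the Lefschetz fibration $W$
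to $\bC^n / 2\pi\ii\,\Gamma$. Then
$
 D^b \coh [\bP^n/A] \cong D^b \Fuk W_\Gamma.
$
\end{corollary}

Homological mirror symmetry for $\bP^2$ is due to Seidel \cite{Se01}.
It was extended to weighted projective planes
by Auroux, Katzarkov and Orlov \cite{AKO},
and the equivariant version for toric del Pezzo surfaces
is due to Ueda and Yamazaki \cite{UY}.
In higher dimensions, Futaki and Ueda argue by induction on $n$,
using Lefschetz bifibrations and matching cycles.
Kerr \cite{Ke} treats weighted projective spaces
by another induction with matching cycles.
A second line of work,
by Abouzaid \cite{Ab06, Ab09}, Fang \cite{Fa},
Fang, Liu, Treumann and Zaslow \cite{FLTZ},
Hanlon \cite{Ha}, and Futaki and Kajiura \cite{FK},
uses Lagrangian sections of the total space
in other versions of the Fukaya category.
To reach Theorem \ref{th:main} from there,
one has to compare these versions with the category of vanishing cycles;
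see \cite[Section 1.3]{Ha} for a discussion,
and \cite{FZ} for thimbles in partially wrapped Fukaya categories.

The proof below uses only Floer theory for compact exact Lagrangians
in one fiber.
It needs no induction, no comparison of Fukaya categories,
and no count of non-constant holomorphic disks.
Put $|a| = a_0 + \dots + a_n$ for $a \in \bR^{n+1}$, and order the set
$$
 I = \{ a \in \bZ^{n+1} \mid 0 \le |a| \le n \}
$$
partially by declaring $a \le a'$ when $a_i \le a_i'$ for all $i$.
What we compute is the following:

\begin{theorem} \label{th:poset}
There is a distinguished basis $(V_a)_{a \in I}$
of vanishing cycles of $\Wt$ such that
$$
 \hom_{\Fuk \Wt}(V_a, V_{a'}) =
 \begin{cases}
  \bC \cdot y_{a a'} & a \le a', \\
  0 & \text{otherwise},
 \end{cases}
$$
where $y_{a a'}$ has degree zero and
$\fm_2(y_{a' a''}, y_{a a'}) = y_{a a''}$.
The deck group $\{ m \in \bZ^{n+1} \mid |m| = 0 \}$
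acts on the objects and the generators by translating the indices.
\end{theorem}

Several ingredients are borrowed.
Cutting off the small monomials of $W$
is the tropical localization of Abouzaid \cite{Ab06},
which builds on work of Mikhalkin \cite{Mi};
this is the closest earlier work.
The idea that the resulting spheres in the fiber
are mirror to line bundles on an anticanonical divisor
also goes back to \cite{Ab06}; see also \cite{Sh}.
The functions $f_c$ of Section \ref{sc:vc}
come from the Fubini--Study metric, as in \cite{Fa, FK}.
Our vanishing paths, and the rotation of arguments along them,
appear in \cite[Section 1.1]{Ha}; see also \cite[Section 7]{Au}.
Deforming three Lagrangians to a common point
is a familiar device in Floer theory.

We add two things.
First, we flatten the arguments of the monomials as well,
so that the fiber is exactly a cotangent bundle near each vanishing cycle.
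Second, we use convexity to bring any composable triple
to a common point without creating new intersections.
The tropical coamoeba, which is the subject
of the second main theorem of \cite{FU},
is neither used nor reconstructed here.

This paper is organized as follows.
Section \ref{sc:fuk} contains the facts on Fukaya categories that we need.
We construct the model of the fiber in Section \ref{sc:model}
and locate the vanishing cycles in Section \ref{sc:vc}.
Theorem \ref{th:poset} is proved in Section \ref{sc:products},
and Theorem \ref{th:main} and Corollary \ref{cor:orbifold}
are deduced in Section \ref{sc:hms}.

\section{Fukaya categories} \label{sc:fuk}

We follow the conventions of \cite{Se08} and work over $\bC$.
Choose a regular value $R$ of $W$ and
a distinguished set $(\gamma_0, \dots, \gamma_n)$
of vanishing paths starting at $R$,
ordered clockwise by their initial directions.
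The vanishing cycles of $\Wt$ along $\gamma_k$
are disjoint exact Lagrangian spheres in $M = \Wt^{-1}(R)$,
one for each critical point above the end of $\gamma_k$.
We equip each of them with a grading
and with the spin structure which extends over its thimble.
These are the objects of $\Fuk \Wt$.
The space of morphisms from a cycle along $\gamma_k$
to a cycle along $\gamma_l$ is
the Floer complex in $M$ if $k < l$,
is $\bC \cdot \id$ if the two cycles are the same,
and is zero otherwise.
When $n = 1$, the fiber is discrete
and the Floer complexes are spanned by common points.

The category $D^b \Fuk \Wt$ is
the cohomological category of twisted complexes.
It is unchanged if the cycles are moved by Hamiltonian isotopies
or their gradings are shifted.
It is also independent of the base point and the paths,
as the statement of Theorem \ref{th:main} presupposes.
For finitely many critical points this is \cite[Theorem 17.20]{Se08}:
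a Hurwitz move acts by a Dehn twist along a vanishing cycle,
and hence by a mutation.
On the covering, this twist becomes the product
of the commuting twists along the disjoint lifts of the cycle.
A compact Lagrangian meets only finitely many of these lifts,
so each object undergoes finitely many mutations
and the same argument applies.

We use the usual description of intersections in a cotangent bundle.
Let $S$ be a spin manifold, give $T^*S$ the form $dp \wedge dq$,
and grade it so that the cotangent fibers have constant phase.
The graph of an exact one-form inherits
a grading and a spin structure from $S$.
A transverse intersection point of the graphs of $df$ and $df'$,
viewed as a morphism from the first to the second,
has degree equal to the Morse index of $f' - f$,
and its orientation line is that of the negative eigenspace of the Hessian.
In particular, \emph{a non-degenerate local minimum of $f'-f$ gives
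a canonical generator of degree zero}.
This is a statement about the tangent spaces at the point.

The only other Floer-theoretic input is the following lemma.

\begin{lemma} \label{lm:triangle}
Let $L_0^t, L_1^t, L_2^t$ for $t \in [0,1]$ be isotopies
of closed exact graded spin Lagrangians in $M$.
Assume that $L_i^t \cap L_j^t$ for $i < j$
is always a single transverse point $y_{ij}^t$ of degree zero,
and that $y_{01}^1 = y_{12}^1 = y_{02}^1$.
Trivialize the orientation lines continuously in $t$. Then
$$
 \fm_2(y_{12}^0, y_{01}^0) = \pm y_{02}^0.
$$
The sign depends only on the three tangent spaces at the common point,
with their gradings, spin structures and the trivializations,
and is locally constant in these data.
\end{lemma}

\begin{proof}
We use domain-dependent almost complex structures
which are standard outside a compact set, and no Hamiltonian terms.
The maximum principle keeps holomorphic triangles in a compact set.
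Exactness bounds their area and excludes bubbling.
A strip with both ends at the same intersection point has area zero,
so there is no breaking either.
The moduli spaces of triangles for $t \in [0,1]$ therefore form
a compact oriented cobordism,
and the coefficient of the product is independent of $t$.

At $t = 1$ the three corners coincide,
so every triangle has area zero by Stokes' theorem and is constant.
The linearized operator at the constant triangle has index zero.
An element of its kernel is a holomorphic triangle in the tangent space,
with linear Lagrangian boundary conditions and decaying at the corners.
It vanishes by Stokes' theorem again.
Hence the constant triangle is regular,
and its sign is determined by this linear problem.
\end{proof}

\section{A model for the fiber} \label{sc:model}

Let $v_1, \dots, v_n$ be the standard basis of $\bR^n$
and put $v_0 = -(v_1 + \dots + v_n)$.
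For $u \in \bR^n$ and a function $f$ on $\bR^n$, we write
$$
 u_i = \langle v_i, u \rangle, \qquad
 \partial_i f = \langle v_i, \nabla f \rangle,
 \qquad i = 0, \dots, n.
$$
This identifies $\bR^n$ with $\{ c \in \bR^{n+1} \mid |c| = 0 \}$.
The Euclidean norm of $\bR^n$ is denoted by $\| \cdot \|$,
and $\one = (1, \dots, 1) \in \bR^{n+1}$.
In the coordinates $z = u - 2\pi\ii\,\theta$ on $\bC^n$, one has
$$
 \Wt = \sum_{i=0}^n e^{u_i - 2\pi\ii\,\theta_i}, \qquad
 \omega = 2\pi \, d\lambda, \qquad
 \lambda = \langle \theta, du \rangle,
$$
and the deck group $\bZ^n$ acts by translating $\theta$.

We will fix a small constant $\delta$, then a large constant $N$,
and finally a large base point $R$.
The constants implied by $O(\cdot)$ depend only on $n$.

For $0 < \delta < 1/4$, cutting off Taylor remainders at scale $\delta$
gives smooth functions $\alpha$ and $\beta$ of period one such that
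$$
 \alpha(t) = 1, \quad \beta(t) = 2\pi t \qquad \text{for } -\delta \le t \le \delta,
$$
which differ from $\cos 2\pi t$ and $\sin 2\pi t$
by $O(\delta)$ in the $C^1$-norm.
Let $\chi$ be a smooth non-decreasing function
equal to $0$ on $(-\infty, N]$ and to $1$ on $[N+1, \infty)$, and put
$
 w(t) = \int_{-\infty}^t \chi(r) e^r dr.
$
Then $w$ is convex and vanishes on $(-\infty, N]$,
and each of $w$, $w'$, $w''$ differs from $e^t$ by a bounded function.
For $(s, \tau) \in [0,1]^2$, define
\begin{align*}
 W_{0,\tau} &= e^{-2\pi\ii\,\tau} \, \Wt, \\
 W_{1,\tau} &= \sum_{i=0}^n
  \Bigl( w(u_i) \, \alpha(\theta_i + \tau)
   - \ii \, w'(u_i) \, \beta(\theta_i + \tau) \Bigr), \\
 W_{s,\tau} &= (1-s) W_{0,\tau} + s W_{1,\tau},
\end{align*}
and $M_{s,\tau} = W_{s,\tau}^{-1}(R)$.
Thus $M_{0,\tau}$ is the fiber of $\Wt$ over $R e^{2\pi\ii\,\tau}$,
and $M_{0,0} = M$.

\begin{lemma} \label{lm:transport}
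If $\delta$ is small in terms of $n$,
and $R$ is large in terms of $\delta$ and $w$,
then every $M_{s,\tau}$ is a symplectic submanifold of $\bC^n$,
and symplectic parallel transport is defined
along every path in $[0,1]^2$.
\end{lemma}

\begin{proof}
Put $\mu = \max_i e^{u_i}$, and let $K$ bound
the differences between $w, w', w''$ and $e^t$.
The function $W_{1,\tau} - W_{0,\tau}$ and its first derivatives
in $(u, \theta, \tau)$ are $O(\delta\mu + K)$.
In particular $R = O(\mu + K)$ on $M_{s,\tau}$,
and we can choose $R$ so that $\mu \ge \max(3, K/\delta)$ there.

Since $\sum_i u_i = 0$, some $e^{z_k}$ has modulus at most one.
The largest modulus of the derivatives
$\partial \Wt / \partial z_i = e^{z_i} - e^{z_0}$
therefore lies between $(\mu - 1)/2 \ge \mu/3$ and $2\mu$.
So $\mu^{-1} dW_{s,\tau}$ is within $O(\delta)$
of a fixed compact set of non-zero complex linear forms.
For small $\delta$, its kernel is symplectic,
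and its restriction to the symplectic complement of the kernel
has a uniformly bounded inverse.
As $\partial_s W_{s,\tau}$ and $\partial_\tau W_{s,\tau}$ are $O(\mu)$,
the horizontal lifts of $\partial_s$ and $\partial_\tau$ are bounded,
and their flows do not escape to infinity.
\end{proof}

Parallel transport commutes with the deck group
and preserves $\lambda$ up to an exact form.
Given a family of closed exact Lagrangians along a path in $[0,1]^2$,
we can transport all its members to the last fiber.
This shows that the transport of the first member
is Hamiltonian isotopic to the last one.
For the same reason, homotopic paths transport a closed exact Lagrangian
to Hamiltonian isotopic ones.
We identify $M$ with $M_{1,0}$ by transport along $\tau = 0$.

Now we describe $M_{1,\tau}$.
The function $F(u) = \sum_i w(u_i)$ is convex and proper,
and $F(0) = 0$. Hence
$$
 S = F^{-1}(R)
$$
is a smooth sphere bounding a convex body,
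from which it inherits a spin structure.
Its normal vector is
$$
 \nu = \nabla F = \sum_{i=0}^n w'(u_i) \, v_i .
$$
We say that an index $i$ is \emph{active} at $u$ if $u_i \ge N$.
Only active indices contribute to $\nu$, and at least one index is inactive.
Since the coordinates of $\nu$ are $w'(u_i) - w'(u_0)$, it follows that
\begin{equation} \label{eq:nu}
 \sum_{i=0}^n w'(u_i) \le n \max_i w'(u_i) \le 2n \|\nu\|.
\end{equation}

Let $c = a - \tau\one$ with $a \in \bZ^{n+1}$,
and let $U_c$ be the open subset of $\bC^n$
where $|\theta_i - c_i| < \delta$ for all active $i$.
On $U_c$ one has
$
 W_{1,\tau} = F(u) - 2\pi\ii \sum_i w'(u_i)(\theta_i - c_i),
$
so that $M_{1,\tau} \cap U_c$ is defined by
\begin{equation} \label{eq:local}
 u \in S, \qquad
 \langle \nu, \theta \rangle = \sum_{i=0}^n w'(u_i) \, c_i.
\end{equation}
The second equation prescribes the normal component of $\theta$. Therefore
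\begin{equation} \label{eq:chart}
 M_{1,\tau} \cap U_c \to T^*S, \qquad
 (u, \theta) \mapsto (u, \theta|_{T_u S})
\end{equation}
is an open embedding, which pulls the canonical one-form back to $\lambda$.

This chart respects gradings.
Indeed, define the phase of a Lagrangian subspace $\ell$ of $T M_{s,\tau}$
to be the phase of $\ell \oplus \bR X$
with respect to $dz_1 \wedge \dots \wedge dz_n$,
where $X$ is the Hamiltonian vector field of $\operatorname{Re} W_{s,\tau}$.
This is continuous in $(s, \tau)$,
and for $s = 0$ it is, up to a constant,
the usual phase given by the residue form.
On $M_{1,\tau} \cap U_c$, the vector $X$ is proportional to $(0, \nu)$.
If $\ell$ is tangent to a cotangent fiber,
then $\ell \oplus \bR X$ is the fixed subspace $\{ u = 0 \}$,
so the phase of $\ell$ is constant.

\begin{definition}
A smooth function $f$ on $\bR^n$ has \emph{type $c$} if
$|\partial_i f(u) - c_i| < \delta / (4n^2)$ whenever $i$ is active at $u$.
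In this case we put
$$
 V(f) = \{ (u, \nabla f(u) - \kappa_f(u) \nu(u)) \mid u \in S \},
 \qquad
 \kappa_f = \frac{1}{\|\nu\|^2} \sum_{i=0}^n w'(u_i)(\partial_i f - c_i).
$$
\end{definition}

By \eqref{eq:nu} we have $\|\kappa_f \nu\| \le \delta/(2n)$, and hence
\begin{equation} \label{eq:small}
 |\langle v_i, \kappa_f \nu \rangle| \le \delta/2, \qquad i = 0, \dots, n.
\end{equation}
Thus $V(f)$ lies in $U_c$, and it satisfies \eqref{eq:local}
by the choice of $\kappa_f$.
It is an exact Lagrangian sphere in $M_{1,\tau}$,
which the chart \eqref{eq:chart} takes to the graph of $d(f|_S)$.
We give it the grading and the spin structure of this graph.

\begin{lemma} \label{lm:intersection}
Let $f$ and $f'$ have types $a$ and $a'$ in $\bZ^{n+1}$,
and put $g = f' - f$ and $J = \{ i \mid a_i = a_i' \}$.
Then $V(f)$ and $V(f')$ meet over $u \in S$ if and only if
all indices active at $u$ belong to $J$ and $\nabla g(u) \in \bR\nu(u)$.
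In this case $|\partial_i g(u)| \le \delta$ for all $i$.
\end{lemma}

\begin{proof}
At a common point and for active $i$,
the coordinate $\theta_i$ is within $\delta$ of both $a_i$ and $a_i'$,
so $i \in J$.
Moreover $\nabla g = (\kappa_{f'} - \kappa_f)\nu$,
and the bound follows from \eqref{eq:small}.
Conversely, if all active indices lie in $J$,
then $\kappa_{f'} - \kappa_f = \langle \nabla g, \nu \rangle / \|\nu\|^2$.
If also $\nabla g \in \bR\nu$, then the two points over $u$ coincide.
\end{proof}

We call a point of $V(f) \cap V(f')$ \emph{minimal}
if it lies over a non-degenerate local minimum of $(f' - f)|_S$.
By the chart \eqref{eq:chart}, a minimal point is transverse
and gives a canonical generator of degree zero
of the Floer complex from $V(f)$ to $V(f')$.

\section{Vanishing cycles} \label{sc:vc}

For $c \in \bR^{n+1}$ and $q \in \bR_{>0}^{n+1}$, put
$$
 f_{c,q}(u) = \sum_{i=1}^n c_i u_i
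  + |c| \log \Bigl( q_0 + \sum_{i=1}^n q_i e^{-u_i} \Bigr),
 \qquad f_c = f_{c,\one}.
$$
These functions are linear in $c$,
and have positive definite Hessians when $|c| > 0$.
Let $p = (p_0, \dots, p_n)$ be the multiple of
$(q_0, q_1 e^{-u_1}, \dots, q_n e^{-u_n})$ with $|p| = 1$. Then
\begin{equation} \label{eq:gradient}
 \partial_i f_{c,q} = c_i - |c| \, p_i, \qquad i = 0, \dots, n.
\end{equation}
If $i$ is active, then
\begin{equation} \label{eq:p}
 p_i \le \frac{\max_k q_k}{\min_k q_k} \, e^{-N/n}.
\end{equation}
For $i \ge 1$ this follows by comparing $p_i$ with $p_0$.
For $i = 0$ one compares $p_0$ with $p_k$,
where $k \ge 1$ is an index with $u_k \le -N/n$.
So we can take $N$ large enough that $f_c$ has type $c$
for all $c = a - \tau\one$ with $0 \le |c| \le n$.
We set
$$
 V_a = V(f_a) \subset M_{1,0}, \qquad a \in I.
$$

The critical points of $\Wt$ are the points where all $e^{z_i}$ are equal.
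They are indexed by $a \in I$, and are given by
$$
 u = 0, \qquad \theta = a - \tau_a \one, \qquad \tau_a = \frac{|a|}{n+1},
$$
with critical values $(n+1) e^{2\pi\ii\,\tau_a}$.
Let $\gamma_k$ be the path which starts at $R$,
turns counterclockwise about the origin through the angle $2\pi k/(n+1)$,
and then runs radially inward to a critical value.
After pushing the circular arcs slightly outward,
by amounts increasing with $k$,
we obtain a distinguished set $(\gamma_0, \dots, \gamma_n)$
of vanishing paths.

\begin{proposition} \label{pr:vc}
The sphere $V_a$ is Hamiltonian isotopic to
the vanishing cycle along $\gamma_{|a|}$
of the critical point indexed by $a$.
\end{proposition}

\begin{proof}
The plane $\Pi = \{ \theta = a - \tau_a\one \}$
is the fixed locus of an anti-holomorphic isometry
which takes $W_{0,\tau_a}$ to its complex conjugate.
It is therefore preserved by parallel transport
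along the radial part of $\gamma_{|a|}$.
The restriction of $W_{0,\tau_a}$ to $\Pi$ is $\sum_i e^{u_i}$,
a proper function whose only critical point is its minimum at $u = 0$.
Hence $\Pi \cap M_{0,\tau_a}$ is the vanishing cycle along the radial part.

We now follow the path $(0, \tau_a) \to (1, \tau_a) \to (1, 0)$
in the parameter square.
Over the first segment, take the exact Lagrangian spheres
$$
 \Pi \cap M_{s,\tau_a}
  = \Bigl\{ (u, \theta) \in \Pi \Bigm|
   (1-s) \sum_i e^{u_i} + s F(u) = R \Bigr\}.
$$
The last of these is $V(f_{a - \tau_a\one})$,
since $f_{a - \tau_a\one}$ is linear.
Over the second segment, take $V(f_{a - \tau\one}) \subset M_{1,\tau}$.
This family ends at $V_a$.
Our path followed by $(1,0) \to (0,0)$
is homotopic to $(0, \tau_a) \to (0,0)$,
which is the circular part of $\gamma_{|a|}$.
The assertion now follows from the remarks after Lemma \ref{lm:transport}.
All the spheres in the family project to boundaries of convex bodies,
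so the spin structure of $V_a$ is the one extending over the thimble.
\end{proof}

\section{Intersections and products} \label{sc:products}

For a non-empty proper subset $J \subset \{0, \dots, n\}$,
let $m_J$ be the point nearest to the origin
in the convex hull of $\{ v_i \}_{i \in J}$.
These vectors are linearly independent, so $m_J \ne 0$ and
\begin{equation} \label{eq:mJ}
 \langle v_i, m_J \rangle \ge \|m_J\|^2 > 0, \qquad i \in J.
\end{equation}

\begin{lemma} \label{lm:convex}
In the situation of Lemma \ref{lm:intersection},
assume that $J$ is non-empty and proper,
that $g$ has positive definite Hessian,
and that $\langle \nabla g, m_J \rangle < 0$ everywhere.
Then $V(f) \cap V(f')$ is either empty or a single minimal point.
\end{lemma}

\begin{proof}
Suppose that the spheres meet over $u$,
and write $\nabla g(u) = -r \nu(u)$.
Since all active indices lie in $J$,
\eqref{eq:mJ} gives $\langle \nu(u), m_J \rangle > 0$, and hence $r > 0$.
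The function $g + rF$ then has positive definite Hessian
and a critical point at $u$.
As $F$ is constant on $S$,
the point $u$ is the unique global minimum of $g|_S$,
and is non-degenerate.
\end{proof}

Let $o_j$ be the point of $S$ on the ray $\bR_{>0} v_j$.
Since $\langle v_i, v_j \rangle \le 0$ for $i \ne j$,
the only index active at $o_j$ is $j$,
and $\nu(o_j)$ is a positive multiple of $v_j$.
The next lemma will move intersection points to $o_j$.

\begin{lemma} \label{lm:move}
The following holds if $N$ is large in terms of $n$, for any $R$.
Let $d \in \bZ_{\ge 0}^{n+1}$ satisfy $1 \le |d| \le n$,
and let $j$ be an index with $d_j = 0$.
Then there is a smooth family $(g_d^t)_{t \in [0,1]}$ of functions
with $g_d^0 = f_d$ such that
\begin{enumerate}
 \item[(i)] $g_d^t$ has positive definite Hessian,
 \item[(ii)] $\partial_i g_d^t = d_i + O(N^{-1})$ wherever $i$ is active,
 \item[(iii)] $\langle \nabla g_d^t, m_J \rangle < 0$ everywhere,
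  for every $J$ with $j \in J \subset \{ i \mid d_i = 0 \}$, and
 \item[(iv)] $\nabla g_d^1(o_j) \in \bR v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h = f_{d,q}$ with $q = d + N^{-2}\one$.
At $o_j$, the entries of $(1, e^{-u_1}, \dots, e^{-u_n})$ are all equal,
except that the entry with index $j$ is smaller.
Since $d_j = 0$, this gives $p(o_j) = d/|d| + O(N^{-2})$,
and hence $\nabla h(o_j) = O(N^{-2})$ by \eqref{eq:gradient}. Put
$$
 \xi = \nabla h(o_j) + N^{-1} v_j, \qquad
 g_d^t = (1-t) f_d + t \bigl( h - \langle \xi, u \rangle \bigr).
$$
Properties (i) and (iv) are immediate,
and (ii) follows from \eqref{eq:gradient}, \eqref{eq:p}
and $\xi = O(N^{-1})$.
For (iii), note that $\partial_i f_d$ and $\partial_i h$
are negative for $i \in J$ by \eqref{eq:gradient}.
So $\nabla f_d$ and $\nabla h$ pair negatively with $m_J$, while
$
 \langle \xi, m_J \rangle \ge N^{-1} \|m_J\|^2 - O(N^{-2}) > 0
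$
by \eqref{eq:mJ}.
\end{proof}

By (ii), we can take $N$ large enough that
$f_a \pm g_d^t$ has type $a \pm d$ for all $a \in I$.
This is the last condition on $N$,
and we now fix $R$ as in Lemma \ref{lm:transport}.

\begin{proof}[Proof of Theorem \ref{th:poset}]
By Proposition \ref{pr:vc},
we can compute $\Fuk \Wt$ with the spheres $V_a$.
Let $a$ and $a'$ be distinct elements of $I$ with $|a| \le |a'|$,
and put $d = a' - a$, so that $f_{a'} - f_a = f_d$.

If $d_k < 0$ for some $k$,
then $\partial_k f_d \le -1$ everywhere by \eqref{eq:gradient},
and $V_a \cap V_{a'}$ is empty by Lemma \ref{lm:intersection}.

Otherwise $a < a'$.
Since $|d| \le n$, there is an index $j$ with $d_j = 0$.
By Lemmas \ref{lm:convex} and \ref{lm:move},
the spheres $V(f_{a'} - g_d^t)$ and $V_{a'}$
meet in at most one point for each $t$, and any such point is minimal.
In particular they are always transverse,
so the number of intersection points is independent of $t$.
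For $t = 1$ they meet over $o_j$,
by (iv) and Lemma \ref{lm:intersection}.
Hence $V_a \cap V_{a'}$ is a single minimal point.
We write $y_{a a'}$ for its canonical generator, and put $y_{aa} = \id$.

Next, let $a < a' < a''$ in $I$,
and put $d = a' - a$ and $d' = a'' - a'$.
Since $|d + d'| \le n$, there is an index $j$ with $d_j = d_j' = 0$.
Using this $j$ in Lemma \ref{lm:move}, consider the isotopies
$$
 L_0^t = V(f_{a'} - g_d^t), \qquad
 L_1^t = V_{a'}, \qquad
 L_2^t = V(f_{a'} + g_{d'}^t),
$$
which start at $V_a$, $V_{a'}$ and $V_{a''}$.
The differences of the defining functions are
$g_d^t$, $g_{d'}^t$ and $g_d^t + g_{d'}^t$.
Each satisfies the hypotheses of Lemma \ref{lm:convex};
for the sum, apply (iii) to both terms
with $J = \{ i \mid d_i = d_i' = 0 \}$.
As above, each pair meets in a single minimal point for all $t$,
and for $t = 1$ all three points lie over $o_j$ and hence coincide.
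Lemma \ref{lm:triangle} gives
$$
 \fm_2(y_{a' a''}, y_{a a'}) = \epsilon \, y_{a a''},
 \qquad \epsilon = \pm 1.
$$
The linear data which determine $\epsilon$ are
the graphs of three symmetric forms $Q_0 < Q_1 < Q_2$
on the spin vector space $T_{o_j} S$, with their canonical generators.
Up to isomorphism, such data form a connected family,
so $\epsilon$ depends only on $n$.
Replacing $y_{a a'}$ by $\epsilon y_{a a'}$ for all $a < a'$
makes every structure constant equal to one.

Finally, one has $f_{a+m} = f_a + \langle m, u \rangle$ when $|m| = 0$,
so translation by $m$ takes $V_a$ to $V_{a+m}$.
In the charts \eqref{eq:chart},
it adds the differential of $\langle m, u \rangle|_S$.
It therefore preserves the gradings, the spin structures
and the canonical generators.
\end{proof}

\section{Homological mirror symmetry} \label{sc:hms}

We prove Theorem \ref{th:main} and Corollary \ref{cor:orbifold} together.
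Let $A$ be either $\bT$ or a finite subgroup of $\bT$,
and let $\Gamma \subset \{ m \in \bZ^{n+1} \mid |m| = 0 \}$
be the group of characters trivial on $A$.
For $A = \bT$ we have $\Gamma = 0$ and $W_\Gamma = \Wt$.

Let $\mathcal{B}$ be the linear category
whose set of objects is $I/\Gamma$,
in which the morphisms from $a$ to $a'$ have as a basis the monomials
$$
 X^d = X_0^{d_0} \cdots X_n^{d_n}, \qquad
 d \in \bZ_{\ge 0}^{n+1}, \quad d \equiv a' - a \mod \Gamma,
$$
and composition is multiplication.

The vanishing cycles of $W_\Gamma$ are the images of the $V_a$.
Holomorphic disks lift to the covering,
so the space of morphisms between the images of $V_a$ and $V_{a'}$ is
$\bigoplus_{m \in \Gamma} \hom(V_a, V_{a'+m})$,
compatibly with the product.
By Theorem \ref{th:poset}, all morphisms have degree zero,
which forces $\fm_k = 0$ for $k \ne 2$,
and $y_{a a'} \mapsto X^{a' - a}$ is an isomorphism
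$\Fuk W_\Gamma \cong \mathcal{B}$.
Thus $D^b \Fuk W_\Gamma$ is the homotopy category $K^b(\mathcal{B})$
of bounded complexes of finite direct sums of objects of $\mathcal{B}$.

It remains to run the argument of Beilinson \cite{Be} equivariantly.
Every $A$-equivariant coherent sheaf on $\bP^n$ comes from
a finitely generated $\bZ^{n+1}/\Gamma$-graded module
over $\bC[X_0, \dots, X_n]$.
The free modules of rank one give equivariant line bundles $\cO(a)$
of degree $|a|$.
Since $\cO_{\bP^n}(k)$ has no higher cohomology for $k \ge -n$,
there are no higher extensions among the $\cO(a)$ with $a \in I$,
and the homomorphisms among them form the category $\mathcal{B}$.
The natural functor
$$
 K^b(\mathcal{B}) \to D^b \coh^A \bP^n
$$
is therefore fully faithful.

The Koszul complex of $X_0, \dots, X_n$, twisted by $\cO(a)$,
is an exact sequence of sums of such line bundles.
Its end terms are $\cO(a - \one)$ and $\cO(a)$,
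and its other terms have degrees strictly between $|a| - n - 1$ and $|a|$.
By ascending and descending induction on $|a|$,
the essential image of the functor contains $\cO(a)$
for every $a \in \bZ^{n+1}$.
By Hilbert's syzygy theorem,
every equivariant coherent sheaf has a finite resolution
by sums of these line bundles,
so the functor is essentially surjective. We conclude that
$$
 D^b \Fuk W_\Gamma \cong K^b(\mathcal{B}) \cong D^b \coh^A \bP^n.
$$
This is Theorem \ref{th:main} for $A = \bT$,
and Corollary \ref{cor:orbifold} for finite $A$. \qed

\begin{thebibliography}{FLTZ}

\bibitem[Ab06]{Ab06}
M.~Abouzaid,
\emph{Homogeneous coordinate rings and mirror symmetry for toric varieties},
Geom. Topol. \textbf{10} (2006), 1097--1156.

\bibitem[Ab09]{Ab09}
M.~Abouzaid,
\emph{Morse homology, tropical geometry, and homological mirror symmetry
for toric varieties},
Selecta Math. \textbf{15} (2009), 189--270.

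\bibitem[AKO]{AKO}
D.~Auroux, L.~Katzarkov and D.~Orlov,
\emph{Mirror symmetry for weighted projective planes
and their noncommutative deformations},
Ann. of Math. \textbf{167} (2008), 867--943.

\bibitem[Au]{Au}
D.~Auroux,
\emph{Speculations on homological mirror symmetry
for hypersurfaces in $(\bC^*)^n$},
arXiv:1705.06667.

\bibitem[Be]{Be}
A.~A.~Beilinson,
\emph{Coherent sheaves on $\bP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[Fa]{Fa}
B.~Fang,
\emph{Homological mirror symmetry is T-duality for $\bP^n$},
arXiv:0804.0646.

\bibitem[FK]{FK}
M.~Futaki and H.~Kajiura,
\emph{Homological mirror symmetry of $\bC P^n$ and their products
via Morse homotopy},
J. Math. Phys. \textbf{62} (2021), 032307.

\bibitem[FLTZ]{FLTZ}
B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow,
\emph{T-duality and homological mirror symmetry for toric varieties},
Adv. Math. \textbf{229} (2012), 1873--1911.

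\bibitem[FU]{FU}
M.~Futaki and K.~Ueda,
\emph{Tropical coamoeba and torus-equivariant homological mirror symmetry
for the projective space},
arXiv:1001.4858.

\bibitem[FZ]{FZ}
B.~Fang and P.~Zhou,
\emph{Gamma II for toric varieties from integrals on T-dual branes
and homological mirror symmetry},
arXiv:1903.05300.

\bibitem[Ha]{Ha}
A.~Hanlon,
\emph{Monodromy of monomially admissible Fukaya-Seidel categories
mirror to toric varieties},
arXiv:1809.06001.

\bibitem[Ke]{Ke}
G.~Kerr,
\emph{Homological mirror symmetry of elementary birational cobordisms},
arXiv:1603.08074.

\bibitem[Ko]{Ko}
M.~Kontsevich,
Lectures at ENS Paris, 1998.

\bibitem[Mi]{Mi}
G.~Mikhalkin,
\emph{Decomposition into pairs-of-pants for complex algebraic hypersurfaces},
Topology \textbf{43} (2004), 1035--1065.

\bibitem[Se01]{Se01}
P.~Seidel,
\emph{More about vanishing cycles and mutation},
Symplectic geometry and mirror symmetry (Seoul, 2000),
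World Scientific, 2001, 429--465.

\bibitem[Se08]{Se08}
P.~Seidel,
\emph{Fukaya categories and Picard-Lefschetz theory},
Zurich Lectures in Advanced Mathematics,
European Mathematical Society, 2008.

\bibitem[Sh]{Sh}
V.~Shende,
\emph{Toric mirror monodromies and Lagrangian spheres},
arXiv:2409.08261.

\bibitem[UY]{UY}
K.~Ueda and M.~Yamazaki,
\emph{Homological mirror symmetry for toric orbifolds
of toric del Pezzo surfaces},
J. Reine Angew. Math. \textbf{680} (2013), 1--22.

\end{thebibliography}

\end{document}
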